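# A short proof of root-n consistency of the Double-Calibration estimator under minimal sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating an average treatment effect from high-dimensional observational data involves two nuisance parameters, the outcome regression and the propensity score. Liu, Wang and Wang (2023) showed that their Double-Calibration estimator is $\sqrt n$-consistent when either one is a generalized linear model of sparsity $o(\sqrt n/\log p)$, however complex the other may be. We give a shorter proof of their two asymptotic expansions, for the same estimator and under slightly weaker conditions. The harder case, a sparse propensity score, reduces to one inequality for a single observation. It requires neither a prediction-error bound for the calibrated propensity score nor concentration of a Gram matrix. We also show that the logarithmic loss in their result for $p<n$ is only apparent.

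## 1 Introduction

This note is about estimating $\tau^*=\mathbb E[Y(1)]$ from independent copies of $(X,T,Y)$, where $X\in\mathbb R^p$ holds the covariates, $T$ is a binary treatment and $Y(1)$ is the potential outcome under treatment. The control arm is handled symmetrically, so we call $\tau^*$ the average treatment effect. Its nuisance parameters are the propensity score (PS) $\pi^*(x)=\mathbb P(T=1\mid X=x)$ and the outcome regression (OR) $r^*(x)=\mathbb E[Y\mid X=x,T=1]$.

Augmented inverse probability weighting (Robins, Rotnitzky and Zhao, 1994) averages

$$\frac{T}{\pi(X)}\{Y-r(X)\}+r(X)$$

at estimates $(\pi,r)$ of these parameters. Suppose both are generalized linear models, with sparsities $s_\pi$ and $s_r$. Lasso fits with sample splitting then give the $1/\sqrt n$ rate if $s_\pi s_r=o(n/\log^2p)$ (Chernozhukov et al., 2018). The Double-Calibration (DCal) estimator of Liu, Wang and Wang (2023), henceforth LWW, needs only

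$$s_\pi\wedge s_r=o(\sqrt n/\log p),\quad\text{the other nuisance parameter being arbitrary.}\tag{minimal sparsity}$$

Their main result consists of two expansions of this estimator, one for a sparse OR (their Theorem 3) and one for a sparse PS (their Theorem 5). Most of the work goes into the second, and it passes through a prediction-error bound for the calibrated PS. We answer the following question affirmatively.

**Problem\*.** *Can the bias of the DCal estimator be bounded directly from its defining constraints, without first proving that the calibrated PS predicts well?*

### 1.1 Literature overview and our contribution

Athey, Imbens and Wager (2018) used balancing weights to handle a sparse linear OR with an arbitrary PS. Wang and Shah (2024) treated the opposite case by calibrating an outcome correction against an auxiliary sample. Both papers bound the bias by an $\ell_\infty$ imbalance times an $\ell_1$ estimation error, as we do. Bradic, Wager and Zhu (2019) allowed either model to be the sparser one, but restricted both. LWW removed the restriction on the denser model, and theirs is the only proof of that result known to us. Later work on calibration and bias removal (van der Laan, Luedtke and Carone, 2024; Gu et al., 2026) concerns other estimators under other assumptions.

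For a sparse PS, LWW expand the calibrated *probability* and split the remainder into five terms. Several of these involve the calibrated PS at untreated units, where the constraints never evaluate it. They therefore bound the prediction error on the treated units and transfer that bound to the whole sample by comparing two Gram matrices.

We expand the inverse probability *weight* instead, and choose a linear term that also vanishes at untreated units. One use of the mean value theorem then bounds each unit's error by summands of balanced sums, plus the squared error of the initial fit (Lemma 3). Averaging this inequality proves the theorem. Table 1 lists what is saved.

| Ingredient | LWW | This note |
|---|---|---|
| Remainder under a sparse PS | five terms, with several Taylor expansions | one inequality |
| Full-sample prediction error of the calibrated PS | their Lemma 4 | not needed |
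| Concentration of a weighted Gram matrix | needed | not needed |
| Prediction error of the initial fit | Bernstein's inequality, sub-Gaussian design | Markov's inequality, second moments |

*Table 1: Ingredients of the two proofs.*

Several ingredients are inherited. The comparison of each program with a feasible oracle point is LWW's, and so, apart from the last row of Table 1, is the short argument for a sparse OR. Pairing monotonicity of the link with covariate balance occurs within the proof of their Lemma 4. For the logistic link, the resulting quantity is the symmetrized Bregman divergence of the calibration loss studied by Tan (2020). Our contribution is Lemma 3, which applies this pairing directly to the error of the estimator, together with the observation on logarithms in (4).

We invoke no result of these papers. The only concentration bound used is Hoeffding's inequality.

### 1.2 Notation and organization of the paper

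As in LWW's theorems, there are three independent datasets of size $n$: a main dataset $\mathcal D$, an auxiliary dataset $\mathcal D_{\rm aux}$ and a training dataset $\mathcal D_{\rm tr}$. Averages over the first two are written $\mathbb P_n$ and $\mathbb P_{\rm aux}$, and $\|g\|_n^2=\mathbb P_ng^2$. We usually drop the unit index $i$. The main design matrix is $\mathbf X$.

We let $p\to\infty$ with $n$, and put

$$q=p\vee n,\qquad \lambda=\sqrt{(\log q)/n}.$$

The letters $c,C$ denote positive constants that do not depend on $n$ or on the unit. "With high probability" (w.h.p.) means with probability tending to one.

Section 2 defines the estimator, Section 3 states the results, and Section 4 concludes. Appendix A contains the proofs.

## 2 Average treatment effects: the estimator

We assume unconfoundedness and overlap, and fix two link functions.

**Condition 1.** $Y=Y(T)$, and $Y(1)$ is independent of $T$ given $X$. For a constant $c_\pi>0$, we have $c_\pi<\pi^*(X)<1-c_\pi$ almost surely.

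**Condition 2.** The links $\phi,\psi$ are increasing and twice differentiable, with bounded first and second derivatives. Also $\phi(-\infty)=0$ and $\phi(\infty)=1$.

Write $\varepsilon=Y(1)-r^*(X)$, so that $\mathbb E[\varepsilon\mid X,T]=0$. The expansions are centered at $\bar\tau^*=\mathbb P_nr^*$.

### 2.1 Preliminary: calibrating the OR model

Let $\hat\beta,\hat\gamma\in\mathbb R^p$ be computed from $\mathcal D_{\rm tr}$. Put $\hat r=\psi(X^\top\hat\beta)$. Let $\hat\pi$ be the value of $\phi$ at $X^\top\hat\gamma$ truncated to $[-M_\gamma,M_\gamma]$, where $M_\gamma$ is a constant with $\phi(-M_\gamma)>0$. Define

$$\hat w=T/\hat\pi,\qquad a=\phi'(X^\top\hat\gamma)/\hat\pi .$$

The correction $\hat\mu\in\mathbb R^n$ minimizes $\|\mu\|_n$ subject to

$$\big\|\mathbb P_{\rm aux}[a\hat w(Y-\hat r)X]-\mathbb P_n[a\mu X]\big\|_\infty\le\eta_r,\qquad \|\mu\|_\infty\le M_r.\tag{1}$$

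We set $\hat\mu=0$ if (1) is infeasible. The calibrated OR is $\tilde r=\hat r+\hat\mu$. It depends on $\mathcal D$ only through $\mathbf X$.

### 2.2 Calibrating the PS model

If $p\ge n$, let $\tilde X=X$. Otherwise, form $\tilde X$ by appending to $X$ a further $n-p$ independent uniform variables on $[-1,1]$, drawn independently of the data. Vectors in $\mathbb R^p$ are padded with zeros when used in $\mathbb R^q$.

For $\gamma\in\mathbb R^q$ put $w(\gamma)=T/\phi(\tilde X^\top\gamma)$, read as zero when $T=0$. The vector $\tilde\gamma$ minimizes $\|\gamma-\hat\gamma\|_1$ subject to

$$\big|\mathbb P_n[(w(\gamma)-1)h]\big|\le\eta_1\|h\|_n\quad\text{for }h=\hat\mu\text{ and each coordinate }h\text{ of }\psi'(X^\top\hat\beta)X,\tag{2a}$$

$$\big|\mathbb P_n[(w(\gamma)-1)h]\big|\le\eta_2\|h\|_n\quad\text{for each coordinate }h\text{ of }\tilde X,\tag{2b}$$

$$\max_i w_i(\gamma)\le M_\pi.\tag{2c}$$

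The feasible set is closed, so a minimizer exists whenever it is nonempty. Ties are broken without using the outcomes in $\mathcal D$, and $\tilde\gamma=\hat\gamma$ if (2) is infeasible. With $\tilde w=w(\tilde\gamma)$, the DCal estimator is

$$\hat\tau=\mathbb P_n[\tilde w(Y-\tilde r)+\tilde r].\tag{3}$$

Programs (1) and (2) are LWW's (6a)–(6c) and (9a)–(9e).

## 3 Average treatment effects: theoretical analysis

Conditions 1 and 2, and the next two conditions, are assumed from now on.

**Condition 3.** There is a constant $m$ such that:

1. $|Y(1)|\le m$ and $\|X\|_\infty\le m$ almost surely;
2. $\mathbb E(X^\top d)^2\le m\|d\|_2^2$ for all $d\in\mathbb R^p$, and $\mathbf X$ has rank $n\wedge p$ almost surely;
3. w.h.p. over $\mathcal D_{\rm tr}$, $|\psi(X^\top\hat\beta)|\le m$ for almost every $X$.

LWW assume an intercept and a centered sub-Gaussian design, which implies the second-moment bound above.

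**Condition 4.** The tuning parameters satisfy $\eta_r,\eta_1\asymp\sqrt{(\log p)/n}$, $\eta_2\asymp\lambda$ and $M_r,M_\pi\asymp1$. Their constants are sufficiently large given $m$, $c_\pi$, $M_\gamma$ and the links.

The oracle counterparts of $\tilde w$ and $\hat\mu$ are

$$w^*=T/\pi^*,\qquad \mu^*=\pi^*(r^*-\hat r)/\hat\pi .$$

We also need the variable

$$S=a\{\hat w(Y-\hat r)-w^*\hat\mu\}.$$

It vanishes at untreated units. Its mean given $(\mathbf X,\mathcal D_{\rm aux},\mathcal D_{\rm tr})$ is $a(\mu^*-\hat\mu)$, which is what program (1) balances. The following lemma needs no model for either nuisance parameter.

**Lemma 1.** *With high probability:*

*(a) $\mu^*$ satisfies (1);*

*(b) some $\gamma\in\mathbb R^q$ has $w(\gamma)=w^*$, and every such $\gamma$ satisfies (2);*

*(c) $\|\mathbb P_n[S\tilde X]\|_\infty\le C\lambda$.*

Parts (a) and (b) are LWW's feasibility statements. Part (c) takes the place of the two bounds in their Lemma 10.

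Let $s$ bound the sparsity of whichever model is sparse, where

$$1\le s\le p,\qquad s=o(\sqrt n/\log p).$$

Taking $s\ge1$ loses nothing, since LWW assume $\log p=o(\sqrt n)$. If $p\ge n^{1/4}$, then $\log q\le4\log p$. If $p<n^{1/4}$, then $s\log q\le n^{1/4}\log n$. Hence $s\log q=o(\sqrt n)$, and so

$$s\lambda^2=o(n^{-1/2}),\qquad s\lambda=o(1).\tag{4}$$

We may therefore use the single rate $\lambda$ throughout.

Say that an estimation error $d$, determined by $\mathcal D_{\rm tr}$, *has the lasso rates* if w.h.p.

$$\|d\|_1\le Cs\sqrt{(\log p)/n},\qquad \|d\|_2^2\le Cs(\log p)/n.$$

For $v=X^\top d$, Condition 3 gives $\mathbb E[\|v\|_n^2\mid\mathcal D_{\rm tr}]\le m\|d\|_2^2$. By Markov's inequality, the lasso rates thus imply

$$\|d\|_1=O_{\mathbb P}(s\lambda),\qquad \|v\|_n^2=O_{\mathbb P}(s\lambda^2).\tag{5}$$

### 3.1 Analysis under the sparse OR model

**Condition 5.** $r^*(X)=\psi(X^\top\beta^*)$ with $\|\beta^*\|_0\le s$, and $\hat\beta-\beta^*$ has the lasso rates.

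Since $Y=r^*+\varepsilon$ whenever $T=1$, definition (3) gives the identity

$$\hat\tau-\bar\tau^*=\mathbb P_n[\tilde w\varepsilon]+\mathbb P_n[(\tilde w-1)(r^*-\tilde r)].\tag{6}$$

Up to a second-order error, $r^*-\tilde r$ is a linear combination of the test functions in (2a). This makes the last term negligible.

**Theorem 2** (LWW, Theorem 3). *Under Conditions 1–5, for any given $M_\gamma$,*

$$\sqrt n(\hat\tau-\bar\tau^*)=\frac1{\sqrt n}\sum_{i=1}^n\tilde w_i\varepsilon_i+o_{\mathbb P}(1).$$

### 3.2 Analysis under the sparse PS model

**Condition 6.** $\pi^*(X)=\phi(X^\top\gamma^*)$ with $\|\gamma^*\|_0\le s$, and $\hat\gamma-\gamma^*$ has the lasso rates. The derivative $\phi'$ is bounded away from zero on compact intervals.

Overlap and the limits of $\phi$ give a constant $M_0$ such that $|X^\top\gamma^*|\le M_0$ almost surely. We take $M_\gamma>M_0$. This is LWW's requirement that the truncation level be large in this regime (their Section 3.2 and Lemma 9).

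Adding and subtracting $w^*$ in (3) gives

$$\hat\tau-\bar\tau^*=\mathbb P_n[w^*\varepsilon+(w^*-1)(r^*-\tilde r)]+\mathbb P_n[(\tilde w-w^*)(Y-\tilde r)].\tag{7}$$

We bound the last term one unit at a time. Write the true index and its two estimation errors as

$$t=X^\top\gamma^*,\qquad u=\tilde X^\top(\tilde\gamma-\gamma^*),\qquad v=X^\top(\hat\gamma-\gamma^*).$$

**Lemma 3.** *Under Condition 6, every unit with $t,\,t+u,\,t+v\in[-M_\gamma,M_\gamma]$ and $|Y(1)|,|\hat r|\le m$ satisfies*

$$\big|(\tilde w-w^*)(Y-\tilde r)+Su\big|\le C\big\{(w^*-\tilde w)u+v^2\big\}.\tag{8}$$

The term $(w^*-\tilde w)u$ in (8) carries no absolute value. Its average is therefore the inner product of $\tilde\gamma-\gamma^*$ with a vector that (2b) makes small. The same holds for $Su$ by Lemma 1(c). Thus an $\ell_1$ bound on $\tilde\gamma-\gamma^*$ suffices, and the objective of the program supplies one.

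**Theorem 4** (LWW, Theorem 5). *Under Conditions 1–4 and 6, with $M_\gamma>M_0$,*

$$\sqrt n(\hat\tau-\bar\tau^*)=\frac1{\sqrt n}\sum_{i=1}^n\left\{\frac{T_i\varepsilon_i}{\pi_i^*}+\frac{(T_i-\pi_i^*)(r_i^*-\tilde r_i)}{\pi_i^*}\right\}+o_{\mathbb P}(1).$$

**Remark 1.** LWW state this expansion for $s=o\big(\sqrt{n/(\log p\,\log q)}\big)$. They conjecture that a different PS calibration would close the gap to $s=o(\sqrt n/\log p)$ when $p<n$. By (4) the two conditions are equivalent, so the estimator needs no change.

One choice of tuning parameters serves both theorems, so the user need not know which model is sparse. To state the consequence, put

$$\sigma_n^2=\mathbb P_n[\tilde w^2\operatorname{var}(\varepsilon\mid X)]\qquad\text{or}\qquad \sigma_n^2=\mathbb P_n\left[\frac{\operatorname{var}(\varepsilon\mid X)+(1-\pi^*)(r^*-\tilde r)^2}{\pi^*}\right]$$

in the setting of Theorem 2 or Theorem 4, respectively.

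**Corollary 5.** *In either setting, $\hat\tau-\bar\tau^*$ and $\hat\tau-\tau^*$ are $O_{\mathbb P}(n^{-1/2})$. If also $\sigma_n\ge c$ w.h.p., then $\sqrt n(\hat\tau-\bar\tau^*)/\sigma_n$ converges in distribution to $\mathcal N(0,1)$.*

## 4 Concluding remarks

The proofs show that the $o_{\mathbb P}(1)$ terms in both theorems are $O_{\mathbb P}(s\log q/\sqrt n)$. They use the optimality of $\tilde\gamma$ only to bound $\|\tilde\gamma-\hat\gamma\|_1$. Both expansions therefore hold for any feasible point of (2) whose objective is within a constant factor of the minimum.

We have not revisited LWW's extensions to partially linear models, instrumental variables and approximate sparsity. Nor do we address semiparametric efficiency, which they leave open.

## References

Athey, S., Imbens, G. W. and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. *J. R. Stat. Soc. B* 80, 597–623.

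Bradic, J., Wager, S. and Zhu, Y. (2019). Sparsity double robust inference of average treatment effects. arXiv:1905.00744.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21, C1–C68.

Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.

Liu, L., Wang, X. and Wang, Y. (2023). Root-n consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174. Numbering refers to the revised version with this title.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* 89, 846–866.

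Tan, Z. (2020). Regularized calibrated estimation of propensity scores with model misspecification and high-dimensional data. *Biometrika* 107, 137–158.

van der Laan, L., Luedtke, A. and Carone, M. (2024). Doubly robust inference via calibration. arXiv:2411.02771.

Wang, Y. and Shah, R. D. (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. *Ann. Statist.* 52. arXiv:2011.08661.

## A Proofs of the results in Section 3

### A.1 Proof of Lemma 1

For independent centered variables with $|\xi_i|\le b_i$, Hoeffding (1963, Theorem 2) gives

$$\mathbb P\Big(\Big|\sum_i\xi_i\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{2\sum_ib_i^2}\Big).$$

By a union bound, with probability at least $1-2/k$, any given $k$ such sequences all satisfy

$$|\mathbb P_n\xi|\le2\|b\|_n\sqrt{(\log k)/n},\tag{9}$$

each with its own $b$.

Fix $\mathcal D_{\rm tr}$ in the event of Condition 3(3). Then $a$, $\hat w(Y-\hat r)$, $\mu^*$ and the entries of $\tilde X$ are bounded by constants depending only on $m$, $M_\gamma$ and $\phi$. Also $|\hat\mu|\le M_r$ and $0\le w^*\le1/c_\pi$.

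(a) We have $\mathbb E[\hat w(Y-\hat r)\mid X]=\mu^*$. Subtract the $i$-th main value of $a\mu^*X$ from the $i$-th auxiliary value of $a\hat w(Y-\hat r)X$. These $n$ differences are independent and centered, with bounded entries. So (9) with $k=p$ gives the first constraint in (1). The second holds because $M_r$ is large.

(b) The matrix $\tilde{\mathbf X}$ with rows $\tilde X_i^\top$ has rank $n$ almost surely. Indeed, $\mathbf X$ has full rank, and each appended column avoids any given proper subspace with probability one. Since $\phi$ takes every value in $(0,1)$, the equations $\phi(\tilde X_i^\top\gamma)=\pi_i^*$, $i\le n$, have a solution.

Now condition on $\tilde{\mathbf X}$ and $\mathcal D_{\rm aux}$. The test functions $h$ in (2) are then fixed, and the $w_i^*-1$ are independent and centered. Apply (9) to $\xi=(w^*-1)h$ with $b=|h|/c_\pi$. Taking $k=p+1$ gives (2a), and taking $k=q$ gives (2b). Constraint (2c) holds once $M_\pi\ge1/c_\pi$.

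(c) Condition on $\mathbf X$ and $\mathcal D_{\rm aux}$, leaving the appended coordinates random. The vectors $S_i\tilde X_i$ are independent and have bounded entries. Their means are $a_i(\mu_i^*-\hat\mu_i)X_i$, padded with zeros. By (9) with $k=q$, w.h.p.

$$\|\mathbb P_n[S\tilde X]\|_\infty\le C\lambda+\|\mathbb P_n[a(\mu^*-\hat\mu)X]\|_\infty .$$

On the event in (a), both $\mu^*$ and $\hat\mu$ satisfy (1), so the last norm is at most $2\eta_r\le C\lambda$. ∎

### A.2 Proof of Theorem 2

Work on the event of Lemma 1, where both programs are feasible. Put $d=\hat\beta-\beta^*$ and $v=X^\top d$. Taylor's theorem gives

$$|r^*-\tilde r+\psi'(X^\top\hat\beta)v+\hat\mu|\le Cv^2 .$$

Multiply by $|\tilde w-1|$, which is bounded by (2c), and average. By (2a) and Hölder's inequality,

$$\big|\mathbb P_n[(\tilde w-1)(r^*-\tilde r)]\big|\le C\eta_1\|d\|_1+\eta_1\|\hat\mu\|_n+C\|v\|_n^2 .$$

Since $\mu^*$ is feasible and $\psi$ is Lipschitz, $\|\hat\mu\|_n\le\|\mu^*\|_n\le C\|v\|_n$. By (5) and $s\ge1$, the last display is $O_{\mathbb P}(s\lambda^2)$. The theorem follows from (4) and (6). ∎

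### A.3 Proof of Lemma 3

If $T=0$, then $\tilde w=w^*=S=0$ and (8) is trivial. Suppose $T=1$, and put $f=1/\phi$. On $[-M_\gamma,M_\gamma]$, both $f$ and $f'$ are Lipschitz, and $-f'=\phi'/\phi^2\ge c$. The truncation in $\hat\pi$ is inactive at this unit, so

$$w^*=f(t),\qquad \tilde w=f(t+u),\qquad \hat w=f(t+v),\qquad a\hat w=-f'(t+v).$$

By the mean value theorem, $\tilde w-w^*=f'(z)u$ for some $z$ between $t$ and $t+u$. Also $S=a\hat w(Y-\tilde r)+a(\hat w-w^*)\hat\mu$. The left side of (8) therefore equals

$$|u|\,\Big|\{f'(z)-f'(t+v)\}(Y-\tilde r)+a\{f(t+v)-f(t)\}\hat\mu\Big| .$$

As $Y-\tilde r$, $a$ and $\hat\mu$ are bounded, this is at most $C|u|(|u|+|v|)\le2C(u^2+v^2)$. Finally,

$$cu^2\le-f'(z)u^2=(w^*-\tilde w)u,$$

which gives (8). ∎

### A.4 Proof of Theorem 4

Work on the event of Lemma 1. Since $w(\gamma^*)=w^*$, the vector $\gamma^*$ satisfies (2). Hence $\|\tilde\gamma-\hat\gamma\|_1\le\|\gamma^*-\hat\gamma\|_1$, and by (5),

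$$\|\tilde\gamma-\gamma^*\|_1\le2\|\hat\gamma-\gamma^*\|_1=O_{\mathbb P}(s\lambda).$$

The covariates are bounded, so (4) gives $\max_i(|u_i|+|v_i|)=o_{\mathbb P}(1)$. Since $|t_i|\le M_0<M_\gamma$, Lemma 3 applies w.h.p. to all units at once. Averaging (8) and using Hölder's inequality, we obtain

$$\big|\mathbb P_n[(\tilde w-w^*)(Y-\tilde r)]\big|\le\Big\{\|\mathbb P_n[S\tilde X]\|_\infty+C\|\mathbb P_n[(w^*-\tilde w)\tilde X]\|_\infty\Big\}\|\tilde\gamma-\gamma^*\|_1+C\|v\|_n^2 .$$

The first norm in braces is at most $C\lambda$ by Lemma 1(c). So is the second, because $\gamma^*$ and $\tilde\gamma$ both satisfy (2b). By (5), the right side is $O_{\mathbb P}(s\lambda^2)$. The theorem follows from (4) and (7). ∎

### A.5 Proof of Corollary 5

Condition on $\tilde{\mathbf X}$, $\mathcal D_{\rm aux}$ and $\mathcal D_{\rm tr}$. In the setting of Theorem 2, condition also on $T_1,\dots,T_n$, which fixes $\tilde w$. With high probability over these variables, the summands $\xi_i$ in the relevant expansion are independent, centered and bounded by a constant. Their average variance is $\sigma_n^2$.

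Chebyshev's inequality gives $\hat\tau-\bar\tau^*=O_{\mathbb P}(n^{-1/2})$. It gives the same rate for $\bar\tau^*-\tau^*$, which is an average of bounded centered i.i.d. variables.

By the Berry–Esseen theorem, the conditional distribution function of $\sum_i\xi_i/(\sigma_n\sqrt n)$ differs uniformly from the standard normal one by at most

$$C\sum_i\mathbb E|\xi_i|^3\big/(n\sigma_n^2)^{3/2}\le C/(\sigma_n\sqrt n).$$

If $\sigma_n\ge c$ w.h.p., taking expectations and applying Slutsky's lemma gives the normal limit. ∎
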